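\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\mathsf k}
\newcommand{\I}{\mathbb I}
\newcommand{\KK}{\mathsf K}
\newcommand{\EE}{\mathsf E}
\newcommand{\TT}{\mathsf T}
\newcommand{\DD}{\mathsf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\es}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\cocov}{cocov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Image}{Im}

\title[Interval Resolutions of Persistence Modules]{Interval Resolutions of Persistence Modules: Koszul Complexes, Size, and Computation}
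\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minimal resolutions by interval representations extend the barcode to persistence modules over any finite poset. Since a grid has exponentially many intervals, it is not clear that they can be computed efficiently, even when they are small.

For every finite poset, we give an explicit cubical Koszul complex that computes all interval Betti numbers. We deduce that a minimal interval resolution of length $p$ has at least $2^{p/2}$ summands. Our main result concerns two-parameter modules of size $n$: the resolution has at most $n^{O(p+1)}$ summands, and it can be computed, with its differentials, in time $n^{O(p+1)}$. This time is polynomial for bounded $p$ and is always quasi-polynomial in the size of the input and output. Both time bounds are optimal under the Exponential Time Hypothesis, up to the constant in the exponent.

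For three parameters, we show that deciding whether $p\le1$ is already coNP-complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A one-parameter persistence module is a direct sum of interval representations, and its barcode is useful largely because it is small and easy to compute. With several parameters, no such decomposition exists \cite{CZ}. Relative homological algebra offers a replacement: one resolves the module by interval-decomposable representations and records the intervals that appear \cite{AENY,BBH24}. For an interval-decomposable module this returns the barcode.

The worst-case length of these resolutions is now understood. It is finite \cite{AENY}, it is monotone in the poset \cite{AET}, and on grids it stabilizes when one side grows \cite{BDHS}. Aoki \cite{Aoki} determined it for every finite poset, by computing the Ext groups between the simple modules over the interval endomorphism algebra $\Lambda_P$. On $[\ell]\times[\ell]$ with $\ell\ge2$ it equals $2\ell-4$.

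These results leave open what happens for a given module. Which of the exponentially many intervals occur in its resolution? How many are there, and can they be found without examining all the others? In this paper we answer these questions for two parameters, and show that the algorithmic answer is different for three.

Let $P$ be a finite poset and $M\ne0$ a finite-dimensional representation of $P$ over a field $\kk$. Write $\beta^i_M(C)$ for the multiplicity of the interval representation $\I_C$ in the $i$th term of the minimal interval resolution of $M$, and $p(M)$ for the length of this resolution. The sizes of the input and of the output are measured by
\[
n(M)=|P|+\sum_{x\in P}\dim M(x)\qquad\text{and}\qquad\beta(M)=\sum_{i,C}\beta_M^i(C).
\]

We begin with a formula for the Betti numbers. For an interval $C$, put $\cocov C=\Max(\dn C\setminus C)$. For $\sigma\subseteq\Max C$ and $\tau\subseteq\cocov C$, consider the convex set
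\[
C(\sigma,\tau)=(C\setminus\sigma)\cup(\up\tau\setminus\up C).
\]

\begin{theorem}[Theorems~\ref{thm:koszul} and~\ref{thm:length}]
For every finite poset, $\beta^i_M(C)$ is the dimension of the $i$th homology of the cubical complex with terms
\[
\KK_i(C;M)=\bigoplus_{|\sigma|+|\tau|=i}\Hom(\I_{C(\sigma,\tau)},M).
\]
Moreover, $\beta(M)\ge2^{p(M)/2}$.
\end{theorem}

In a fixed degree, each Betti number is thus computable in polynomial time. To find the nonzero ones, we use the geometry of the plane. An interval of $[m]\times[\ell]$ is the region between two lattice paths with common endpoints. We show that the summands with given endpoints form a minimal projective resolution of an explicit representation of a poset of pairs of paths (Theorem~\ref{thm:reduction}). This reduces the problem to multigraded commutative algebra and leads to our main result.

\begin{theorem}[Theorems~\ref{thm:length}, \ref{thm:size} and~\ref{thm:algorithm}]\label{thm:main}
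Let $M\neq0$ be a representation of $[m]\times[\ell]$, and put $n=n(M)$ and $p=p(M)$. Then
\[
2^{p/2}\le\beta(M)\le n^{O(p+1)}.
\]
There is a deterministic algorithm which, given only $M$, computes its minimal interval resolution in time $n^{O(p+1)}$, and hence in time $n^{O(1+\log\beta(M))}$. The implied constants are absolute.
\end{theorem}

The theorem applies equally to finitely presented modules over $\mathbb R^2$, with $n$ replaced by the size of a presentation (Remark~\ref{rem:R2}). Neither the form of the running time nor the number of parameters can be improved.

\begin{theorem}[Theorems~\ref{thm:eth} and~\ref{thm:three}]
Let $\kk$ be a finite field.
\begin{enumerate}[\rm(1)]
\item Under the Exponential Time Hypothesis, minimal interval resolutions of two-parameter modules cannot be computed in time $f(p)\,n^{o(p)}$ for any function $f$, nor in time $N^{o(\log N)}$, where $N=n+\beta(M)$.
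\item For each fixed $q\ge1$, deciding whether a three-parameter module satisfies $p(M)\le q$ is coNP-complete.
\end{enumerate}
\end{theorem}

\medskip\noindent{\bf Related work.}
Chach\'olski--Guidolin--Ren--Scolamiero--Tombari \cite{CGRST} compute relative Betti numbers by Koszul complexes under a thinness hypothesis, which the family of all intervals does not satisfy. Asashiba \cite{Asa} shows that a projective resolution of a simple functor gives a Koszul complex for any finite family, and defines one by iterated minimal approximations. We use the same principle, and our contribution is the closed form. Its first differential is modelled on the irreducible morphisms described in \cite{BBH25}, where a cubical complex also appears in a special case. The closed form gives a short explanation of the one-dimensionality of the Ext groups in \cite{Aoki} (Remark~\ref{rem:ext}).

For two parameters, ordinary Betti numbers are computable in polynomial time \cite{LW}. So are the decompositions of interval-decomposable modules \cite{DJK}, which is the case $p=0$. The procedures for interval resolutions in \cite{AENY,Asa} search through the intervals of the poset. We know of no earlier polynomial bound on the size or on the time for $p=1$. For the generalized persistence diagram, a different invariant indexed by intervals, super-polynomial growth is proved in \cite{KKL}.

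Two published theorems are essential to the proof of Theorem~\ref{thm:main}. They are the bound of Brun--R\"omer on multigraded Betti numbers \cite{BR} and the decomposition into death curves of Br\"ustle--Oudot--Scoccola--Thomas \cite{BOST}. Algebras of the kind appearing in Section~\ref{sec:paths} were studied in \cite{CLR} for other purposes.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} collects facts on intervals and free complexes. Section~\ref{sec:koszul} treats arbitrary posets. Section~\ref{sec:paths} gives the reduction to paths, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:lower} contains the hardness results. A rank estimate for free complexes is proved in the appendix.

\medskip\noindent{\bf Notation.}
We put $[n]=\{1,\dots,n\}$, and write $\up X$ and $\dn X$ for the upset and the downset generated by $X$. A commutative cube is made into a complex with the usual alternating signs. A representation is given as input by its structure matrices. Running times count each operation in $\kk$ as one step.

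\section{Preliminaries}\label{sec:prelim}

\subsection{Intervals and interval resolutions}

An \emph{interval} of $P$ is a nonempty connected convex subset. For any convex $R\subseteq P$, let $\I_R$ be the representation equal to $\kk$ on $R$, with identity maps, and to zero elsewhere. It is the sum of the interval representations of the components of $R$. A morphism $f\colon\I_R\to M$ is a family of vectors $f_x\in M(x)$, zero for $x\notin R$, such that
\begin{equation}\label{eq:section}
M(x\le y)f_x=f_y\qquad(x\in R,\ x\le y).
\end{equation}
It suffices to check this on covering relations.

For an interval $C$, let $\Adm(R,C)$ be the set of nonempty connected sets that are downsets of $R$ and upsets of $C$. These sets are components of $R\cap C$, so they are pairwise disjoint. Their indicator families $\rho^U$ form a basis of $\Hom(\I_R,\I_C)$ \cite[Proposition~5.5]{BBH24}.

An \emph{interval resolution} of $M$ is a complex $X_\bullet\to M\to0$, with each $X_i$ interval-decomposable, which is made exact by $\Hom(\I_S,-)$ for every interval $S$. The same then holds for every convex $S$. It is \emph{minimal} if the differentials of $X_\bullet$ have no nonzero component between isomorphic indecomposable summands. A minimal interval resolution exists, is unique up to isomorphism, and has finite length \cite{AENY}. It is a direct summand of every interval resolution. The \emph{rank} of a complex is its total number of indecomposable summands.

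\begin{lemma}[cf.~\cite{AET}]\label{lem:convex}
If $Q\subseteq P$ is convex, then extension by zero from $Q$ to $P$ preserves minimal interval resolutions.
\end{lemma}

\begin{proof}
Let $S$ be an interval of $P$, and $S'$ its largest downset contained in $Q$. Then $\Hom_P(\I_S,N)=\Hom_Q(\I_{S'},N)$ for every $N$ supported on $Q$.
\end{proof}

Once the summands of a resolution are known, its differentials are easy to find.

\begin{lemma}\label{lem:linear}
Let $E_1,\dots,E_s$ be pairwise nonisomorphic representations with endomorphism ring $\kk$. Let $F$ be a minimal complex of sums of the $E_j$, with an augmentation $F\to N\to0$ that is made exact by every $\Hom(E_j,-)$. Then $F\to N$ can be computed, up to isomorphism, from the spaces $\Hom(E_i,E_j)$ and $\Hom(E_j,N)$ and their composition maps. The time is polynomial in the total dimension of these spaces and in $\rank F$.
\end{lemma}

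\begin{proof}
The functor $\Hom(\bigoplus E_j,-)$ turns $F\to N$ into a minimal projective resolution over an algebra with known radical $\bigoplus_{i\ne j}\Hom(E_i,E_j)$. Successive projective covers and kernels are obtained by linear algebra.
\end{proof}

\subsection{Free complexes over distributive lattices}

Let $L$ be a finite distributive lattice of height $t$, with bounds $\hat0$ and $\hat1$. A representation of $L$ is \emph{free} if it is a sum of representations $\I_{\up\alpha}$. We call $\alpha$ the \emph{label} of such a summand. A \emph{free complex} is a bounded complex of free representations, and minimality is defined as above.

For a free complex $F$, let $F^{[\alpha]}$ be the quotient of $F(\alpha)$ by the summands with labels smaller than $\alpha$. If $F$ resolves $N$, then $\dim H_i(F^{[\alpha]})$ is the multiplicity of $\alpha$ in degree $i$ of the minimal free resolution of $N$. The labels in that resolution are the \emph{Betti labels} of $N$. If $F$ is exact, then it is contractible, so every $F^{[\alpha]}$ is exact. In particular, a nonzero minimal free complex is never exact.

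By Birkhoff's theorem, $L$ is the lattice of downsets of a partial order on $[t]$. The matrices of $F$ therefore define a complex $\widetilde F$ of $\mathbb Z^t$-graded free $\kk[x_1,\dots,x_t]$-modules with generators in squarefree degrees. Its component in degree $u\in\mathbb N^t$ is $F(\alpha)$, where $\alpha$ is the largest element of $L$ contained in the support of $u$. Hence $F\mapsto\widetilde F$ preserves resolutions and minimality.

An element of $L$ with $s$ upper covers is the complement of an upset with $s$ minimal elements. So at most $(t+1)^p$ elements have at most $p$ upper covers, and they are easily listed.

\begin{lemma}\label{lem:cube}
Let $(Z_J)_{J\subseteq[s]}$ be a commutative cube of bounded chain complexes of vector spaces, with maps $Z_J\to Z_{J'}$ for $J\subseteq J'$. Suppose that all $Z_J$ vanish in degrees above $p$, and that $H_{\ge0}(Z_J)\ne0$ exactly when $J=\es$. Then, for some $j$, the cochain complex $\bigoplus_J(Z_J)_j$, graded by $|J|$, has nonzero cohomology in a degree $h\le p$.
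\end{lemma}

\begin{proof}
Form the total complex, with $(Z_J)_j$ in degree $j-|J|$. The subcomplex of terms with $J\ne\es$ has homology only in degrees at most $-2$. So the total complex has homology in some degree $i\ge0$. Filtering by $j$ gives $j\le p$ and $h$ as required, with $j-h=i$.
\end{proof}

\begin{proposition}\label{prop:free}
Let $F$ be a free complex over $L$ with $F_j=0$ for $j>p$.
\begin{enumerate}[\rm(1)]
\item If $H_{\ge0}(F)\ne0$, then $H_{\ge0}(F(\nu))\ne0$ for some $\nu$ with at most $p$ upper covers.
\item If $F$ is a resolution and $H_s(F^{[\alpha]})\ne0$ for some $\alpha$, then $\rank F\ge2^s$.
\item If $F$ is minimal, vanishes in negative degrees, and satisfies $\dim H_*(F(\alpha))\le r$ for all $\alpha$, then $\rank F\le(2t+2)^{2p+1}r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is a form of the acyclicity lemma \cite{PS}. Choose $\nu$ maximal with $H_{\ge0}(F(\nu))\ne0$, and suppose that it has $s$ upper covers. Apply Lemma~\ref{lem:cube} to $Z_J=F(\nu\cup J)$, where $J$ runs through the subsets of the $s$ minimal elements of $[t]\setminus\nu$. A summand with label $\alpha$ contributes $\kk$ at those $J$ that contain $\alpha\setminus\nu$. Its cochain complex is exact outside degree $s$. Thus $s\le p$.

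(2) By \cite[Theorem~1.1]{BR}, a finitely generated $\mathbb Z^t$-graded module $N$ with $\operatorname{Tor}_s(N,\kk)\ne0$ satisfies $\dim\operatorname{Tor}_i(N,\kk)\ge\binom si$ for $0\le i\le s$. Apply this to $H_0(\widetilde F)$.

(3) See Appendix~\ref{app}.
\end{proof}

\section{Koszul complexes of intervals}\label{sec:koszul}

In this section $P$ is any finite poset, and $X_\bullet\to M$ is a minimal interval resolution.

\subsection{The formula for Betti numbers}

Fix an interval $C$. For $\sigma\subseteq\Max C$ and $\tau\subseteq\cocov C$, the sets
\[
A_\tau=\up C\cup\up\tau\qquad\text{and}\qquad B_\sigma=(\up C\setminus C)\cup\sigma
\]
are upsets, and $C(\sigma,\tau)=A_\tau\setminus B_\sigma$. So the representations $\I_{C(\sigma,\tau)}=\I_{A_\tau}/\I_{B_\sigma}$ form a commutative cube. Applying $\Hom(-,M)$ gives the chain complex $\KK_\bullet(C;M)$ of the introduction.

\begin{theorem}\label{thm:koszul}
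For all $i\ge0$, we have $\beta^i_M(C)=\dim H_i\KK(C;M)$.
\end{theorem}

We order the sets $\sigma$, and likewise the sets $\tau$, by reverse inclusion. Thus a free summand with label $\omega$ is nonzero exactly at the subsets of $\omega$. Its cubical chain complex is exact if $\omega\neq\es$, and is $\kk$ in degree zero if $\omega=\es$. For a representation $N$, put
\[
\TT(\tau;N)=\Hom(\I_{C(\es,\tau)},N)\Big/\sum_{x\in\Max C}\Hom(\I_{C(\{x\},\tau)},N).
\]

\begin{lemma}\label{lem:twostep}
Let $Q$ be an interval.
\begin{enumerate}[\rm(1)]
\item For fixed $\tau$, the representation $\sigma\mapsto\Hom(\I_{C(\sigma,\tau)},\I_Q)$ is free. It has one generator $\rho^U$, with label $(\Max C)\setminus U$, for each $U\in\Adm(C(\es,\tau),Q)$.
\item If $C$ is an upset of $Q$, then $\TT(-;\I_Q)$ is free of rank one with label $Q\cap\cocov C$, and this label is empty exactly when $Q=C$. Otherwise $\TT(-;\I_Q)=0$.
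\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=C(\es,\tau)$. It contains $\tau$, and it contains $C$ as an upset. A morphism from $\I_R$ factors through $\I_{C(\sigma,\tau)}$ exactly when it vanishes on $\sigma$. Since the sets $U$ are disjoint, (1) follows.

By (1), $\TT(\tau;\I_Q)$ is $\kk$ if some $U\in\Adm(R,Q)$ contains $\Max C$, and is zero otherwise. Such a $U$ is a downset of $R$, so it contains $C\cup\tau$. Then $\tau\subseteq Q$, and $C$ is an upset of $U$, hence of $Q$.

Conversely, suppose that $C$ is an upset of $Q$ and $\tau\subseteq Q$. Then $Q$ misses $B_\es$, so $Q\cap R=Q\cap A_\tau$ is an upset of $Q$. It is also a downset of $R$, because $Q$ is convex and every point of $R$ lies above a point of $C\cup\tau\subseteq Q$. Its component containing $C$ is the required $U$. The maps in the variable $\tau$ preserve values on $C$, so we obtain the stated free representation.

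Finally, let $C$ be a proper upset of $Q$. Since $Q$ is connected, some $z\in Q\setminus C$ lies in $\dn C$. Any element of $\cocov C$ above $z$ lies in $Q$ by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
By Lemma~\ref{lem:twostep}(1), the homology of $\KK(C;\I_Q)$ in the variable $\sigma$ is $\TT(-;\I_Q)$, placed at $\sigma=\es$. By part (2), $\KK(C;\I_Q)$ is therefore exact for $Q\ne C$, and has homology $\kk$ in degree zero for $Q=C$.

Each $\KK_j(C;X_\bullet)$ resolves $\KK_j(C;M)$. The double complex $\KK(C;X_\bullet)$ thus identifies $H_i\KK(C;M)$ with the $i$th homology of $H_0\KK(C;X_\bullet)$. The latter complex has dimension $\beta^i_M(C)$ in degree $i$, and its differential vanishes by minimality.
\end{proof}

\begin{remark}\label{rem:ext}
The proof shows that $\KK(C;\bigoplus_Q\I_Q)$ is a projective resolution of the simple right $\Lambda_P$-module at $C$. An interval $S$ is a component of $C(\sigma,\tau)$ exactly when
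\[
\up S\setminus S\subseteq B_\sigma,\qquad S\cap B_\sigma=\es,\qquad(\dn S\setminus S)\cap A_\tau=\es,\qquad\Min S\subseteq C\cup\tau.
\]
The pairs $(\sigma,\tau)$ satisfying these conditions, if there are any, form a face of the cube. The complex of a face is exact unless the face is a vertex. This recovers Aoki's result \cite{Aoki} that $\Ext^*$ between two simple $\Lambda_P$-modules has total dimension at most one.
\end{remark}

\subsection{The length of a resolution}

\begin{theorem}\label{thm:length}
If $M\ne0$, then $\beta(M)\ge2^{p(M)/2}$.
\end{theorem}

\begin{proof}
Put $p=p(M)$ and choose $C$ with $\beta^p_M(C)\ne0$. By Lemma~\ref{lem:twostep}(2), $F=\TT(-;X_\bullet)$ is a free complex of rank at most $\beta(M)$. The complex $F^{[\es]}$ has zero differential and is nonzero in degree $p$. Hence $F$ is not exact. Let $j$ be maximal with $H_j(F)\ne0$. After a shift, $F_{\ge j}$ is a free resolution, and Proposition~\ref{prop:free}(2) gives $\beta(M)\ge2^{p-j}$.

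Now choose $\tau$ with $H_j(F(\tau))\ne0$, choose $x\in\Max C$, and put
\[
F'(\sigma)=\Hom(\I_{C(\sigma,\tau)},X_\bullet)\big/\Hom(\I_{C(\sigma\cup\{x\},\tau)},X_\bullet).
\]
This is a resolution, since numerator and denominator are resolutions and the inclusion is injective on $H_0$. By Lemma~\ref{lem:twostep}(1), it is free on the generators $\rho^U$ with $x\in U$. Each summand of $X_\bullet$ gives at most one such generator, so $\rank F'\le\beta(M)$. Since $(F')^{[\es]}=F(\tau)$, Proposition~\ref{prop:free}(2) gives $\beta(M)\ge2^j$. Multiplying the two bounds proves the theorem.
\end{proof}

\section{Reduction to lattices of paths}\label{sec:paths}

In this section and the next, $P=[m]\times[\ell]$, and $X_\bullet\to M$ is again minimal. By Lemma~\ref{lem:convex}, we may add a column on the left and a row at the bottom on which $M$ and $X_\bullet$ vanish. This multiplies $n=n(M)$ by at most four.

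\subsection{Intervals as pairs of paths}

Put $e_1=(1,0)$, $e_2=(0,1)$ and $\one=e_1+e_2$. The \emph{diagonal} of a point $(i,j)$ is $d(i,j)=i-j$. Points on equal or adjacent diagonals are comparable, and every covering relation joins adjacent diagonals. Hence a nonempty convex set is connected exactly when the diagonals it meets are consecutive.

A \emph{path} is a nonempty sequence of points with steps $e_1$ or $-e_2$. By convexity, the lowest points of an interval $S$ on its diagonals form a path $\lambda$, and the highest points form a path $\mu$. Also, $S$ has a single point $a$ on its first diagonal and a single point $b$ on its last. We call $a,b$ the \emph{ends} of $S$ and write $S=\langle\lambda,\mu\rangle$.

Fix ends $a,b$ outside the added row and column. The paths from $a$ to $b$, compared on each diagonal, form a distributive lattice $L$ of height less than $n$. The upper covers of a path are obtained by adding $\one$ to one of its \emph{valleys}, that is, the points at which a step $-e_2$ is followed by a step $e_1$. The intervals with ends $a,b$ are indexed by the poset
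\[
L^{(2)}=\{(\lambda,\mu)\in L\times L\mid\lambda\le\mu\},
\]
with the product order.

Let $\mathcal A$ be the category of representations of $L^{(2)}$ in which the map from $(\lambda',\mu')$ to $(\lambda,\mu)$ vanishes whenever $\lambda\not\le\mu'$. It is closed under sums, subobjects and quotients. Let $\EE(\lambda',\mu')$ be the indicator representation of
\begin{equation}\label{eq:interlace}
\{(\lambda,\mu)\mid\lambda'\le\lambda\le\mu'\le\mu\}.
\end{equation}
It lies in $\mathcal A$ and represents evaluation at its \emph{label} $(\lambda',\mu')$. So these are the indecomposable projective objects of $\mathcal A$.

\subsection{The functor attached to a pair of ends}

Put $a'=a-e_1$ and $b'=b-e_2$. For $S=\langle\lambda,\mu\rangle$ and $c\in\{a,b\}$, define
\[
V_c=\{f\in\Hom(\I_S,M)\mid f_c\in\Image M(c'\le c)\},\qquad\Theta M(\lambda,\mu)=\Hom(\I_S,M)/(V_a+V_b).
\]
For $(\lambda',\mu')\le(\lambda,\mu)$, there is a morphism $\I_{\langle\lambda,\mu\rangle}\to\I_{\langle\lambda',\mu'\rangle}$ equal to the identity on the intersection. These morphisms are compatible with composition and are the identity at $a$ and $b$. They make $\Theta M$ a representation of $L^{(2)}$, functorially in $M$. Each of its spaces has dimension at most $n$, and each space and each map can be computed in polynomial time.

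\begin{theorem}\label{thm:reduction}
The complex $\Theta X_\bullet$ is a minimal projective resolution of $\Theta M$ in $\mathcal A$, and
\[
\Theta X_i\cong\bigoplus_{\lambda\le\mu}\EE(\lambda,\mu)^{\beta^i_M(\langle\lambda,\mu\rangle)}.
\]
\end{theorem}

\begin{proof}
We first prove exactness. The points $a',b'$ belong to $\cocov S$. The set $S_a=S(\es,\{a'\})$ is the union of $S$ and the vertical ray going up from $a'$. The set $S_b=S(\es,\{b'\})$ is the union of $S$ and the horizontal ray going right from $b'$. The rays are disjoint, so there is an exact sequence
\[
0\to\I_S\to\I_{S_a}\oplus\I_{S_b}\to\I_{S_a\cup S_b}\to0.
\]
A morphism $f\colon\I_S\to M$ extends to $\I_{S_c}$ exactly when $f\in V_c$. Indeed, a preimage of $f_c$ in $M(c')$ can be pushed along the ray, and \eqref{eq:section} holds because the rest of $\up c'$ is $\up c$. We obtain a natural exact sequence
\[
0\to\Hom(\I_{S_a\cup S_b},M)\to\Hom(\I_{S_a}\oplus\I_{S_b},M)\to\Hom(\I_S,M)\to\Theta M(\lambda,\mu)\to0.
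\]
The first three functors make $X_\bullet\to M\to0$ exact, and therefore so does the fourth.

Next we compute $\Theta\I_C$ for an interval $C$. A basis vector $\rho^U$ lies in $V_c$ unless $c\in U$ and $c'\notin C$. So if $\Theta\I_C(\lambda,\mu)\ne0$, then some $U\in\Adm(S,C)$ contains $a$ and $b$, and $a',b'\notin C$. Since $U\subseteq S$ is an upset of $C$, the points $a+e_2$ and $b+e_1$ are not in $C$ either. By convexity, $C$ misses the diagonals $d(a)-1$ and $d(b)+1$. Thus $C=\langle\lambda',\mu'\rangle$ has ends $a,b$.

The set $U$ meets every diagonal of $S$. It contains $\lambda$, being a downset of $S$, and it contains $\mu'$, being an upset of $C$. This gives the inequalities in \eqref{eq:interlace}. Conversely, under these inequalities, $\langle\lambda,\mu'\rangle$ is the only member of $\Adm(S,C)$, and $V_a=V_b=0$. The structure maps preserve the value at $a$. Hence $\Theta\I_C\cong\EE(\lambda',\mu')$ if $C=\langle\lambda',\mu'\rangle$ has ends $a,b$, and $\Theta\I_C=0$ otherwise.

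It follows that $\Theta M$, a quotient of $\Theta X_0$, lies in $\mathcal A$. Minimality is inherited from $X_\bullet$.
\end{proof}

Put $F=\Theta X_\bullet$. We will use two kinds of slices of $F$, both read off from \eqref{eq:interlace}. For fixed $\lambda$, the complex $F(\lambda,-)$ is a free resolution of $\Theta M(\lambda,-)$ over the lattice $[\lambda,\hat1]$. For fixed $\mu$, let $F^\mu$ be the quotient of $F(-,\mu)$ by the summands $\EE(\lambda',\mu')$ with $\mu'<\mu$. It is a minimal free complex over $[\hat0,\mu]$, with one summand of label $\lambda$ for each summand $\I_{\langle\lambda,\mu\rangle}$ of $X_\bullet$. The slices are related by
\begin{equation}\label{eq:slices}
F^\mu(\lambda)=F(\lambda,-)^{[\mu]}\qquad(\lambda\le\mu).
\end{equation}

\section{Size and computation on rectangular grids}\label{sec:main}

We keep the notation of Section~\ref{sec:paths} and put $p=p(M)$.

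\subsection{Death arcs and the size of a resolution}

Let $M^\dagger\subseteq M$ be the subrepresentation given by $M^\dagger(x)=\ker(M(x)\to M(x+\one))$, where $M$ is taken to be zero outside $P$. It is a bigraded module over the string algebra $\kk[x_1,x_2]/(x_1x_2)$. Hence it is a direct sum of representations $\I_\delta$ with $\delta$ a path \cite{BOST}. Up to a translation, these paths are the death curves of $M$. We call a subpath of one of them a \emph{death arc}. There are at most $(\sum_x\dim M(x))^2$ death arcs.

\begin{lemma}\label{lem:arcs}
The death arcs can be listed in polynomial time. If $\Theta M(\lambda,\kappa)\ne0$, then every common subpath of $\lambda$ and $\kappa$ is a death arc.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path from $x$ to $y$, and consider the strip of diagonals from $d(x)$ to $d(y)$. Let $W$ be the space of families $f_z\in M^\dagger(z)$, supported on $\gamma$, that satisfy \eqref{eq:section} with $R=\gamma$ for all covering relations inside the strip. We claim that $\gamma$ fails to be a death arc exactly when
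\begin{equation}\label{eq:split}
W=\{f\in W\mid f_y=0\}+\{f\in W\mid f_x=0\}.
\end{equation}
All three spaces are additive in $M^\dagger$, so we may assume that $M^\dagger=\I_\delta$. If $\gamma\subseteq\delta$, then $W$ consists of the constant families, and \eqref{eq:split} fails. If there is a point $z\in\gamma\setminus\delta$, then every $f\in W$ vanishes on the diagonal of $z$. The parts of $f$ on the two sides of that diagonal lie in $W$, which gives \eqref{eq:split}.

So we can recognize death arcs by linear algebra. Since they are closed under taking subpaths, we can list them by extending one step at a time.

Now let $\gamma$ be a common subpath of $\lambda$ and $\kappa$ satisfying \eqref{eq:split}, and let $f\colon\I_{\langle\lambda,\kappa\rangle}\to M$. The interval $\langle\lambda,\kappa\rangle$ meets the strip in $\gamma$, so $f$ restricts to an element of $W$. Write this element as $f'+f''$ with $f'_y=0$ and $f''_x=0$. Extend $f'$ by $f$ on the earlier diagonals and by zero on the later ones. The result agrees with $f$ on all diagonals up to $d(x)$ and vanishes from $d(y)$ on. It therefore satisfies \eqref{eq:section} on every covering relation. As $f'_b=0$ and $(f-f')_a=0$, we have $f\in V_a+V_b$. Hence $\Theta M(\lambda,\kappa)=0$.
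\end{proof}

Let $\mathcal C_p\subseteq L$ be the set of paths that can be cut into at most $5p+1$ pieces, each of which is a death arc or a horizontal or vertical segment. There are fewer than $n^2$ possible pieces, so $|\mathcal C_p|\le n^{10p+2}$.

\begin{proposition}\label{prop:candidates}
If $F^\mu\ne0$, then $\mu$ is a Betti label of $\Theta M(\lambda,-)$ for some $\lambda\in\mathcal C_p$.
\end{proposition}

\begin{proof}
The complex $F^\mu$ is minimal, so it is not exact. By Proposition~\ref{prop:free}(1), it has homology at some $\lambda$ with at most $p$ upper covers in $[\hat0,\mu]$. By \eqref{eq:slices}, $\mu$ is a Betti label of $\Theta M(\lambda,-)$. In particular, $\Theta M(\lambda,\kappa)\ne0$ for some $\kappa\in[\lambda,\mu]$.

Cut $\lambda$ into maximal runs of points that lie on $\mu$ and maximal runs of points that lie strictly below $\mu$. Each valley in a run of the second kind gives an upper cover of $\lambda$ in $[\hat0,\mu]$, so there are at most $p$ such valleys. Each such run contains a valley, since $\lambda$ leaves $\mu$ by a step $-e_2$ and returns by a step $e_1$. A run with $v\ge1$ valleys consists of at most $2v+2\le4v$ segments. Thus there are at most $p$ runs of the second kind, made up of at most $4p$ segments in total.

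The remaining runs, at most $p+1$ in number, are common subpaths of $\lambda$ and $\kappa$. They are death arcs by Lemma~\ref{lem:arcs}. Hence $\lambda\in\mathcal C_p$.
\end{proof}

\begin{theorem}\label{thm:size}
We have $\beta(M)\le n^{O(p+1)}$.
\end{theorem}

\begin{proof}
Put $c=(2n)^{2p+1}$ and fix the ends. For every $\lambda$, the minimal free resolution of $\Theta M(\lambda,-)$ has length at most $p$. Its rank is at most $cn$ by Proposition~\ref{prop:free}(3).

This has two consequences. By Proposition~\ref{prop:candidates}, at most $cn|\mathcal C_p|$ paths $\mu$ have $F^\mu\ne0$. By \eqref{eq:slices}, we have $\dim H_*(F^\mu(\lambda))\le cn$ for all $\lambda\le\mu$, so a second application of Proposition~\ref{prop:free}(3) gives $\rank F^\mu\le c^2n$. Summing over $\mu$ and over the at most $n^2$ pairs of ends, we obtain $\beta(M)\le c^3n^{10p+6}$.
\end{proof}

\subsection{Recognizing a resolution}

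The algorithm will not know $p$ in advance, so it needs a way to check its answer.

\begin{proposition}\label{prop:verify}
Let $0\to X'_q\to\dots\to X'_0\to M$ be a complex in which each $X'_i$ is given as a sum of interval representations. One can decide whether it is an interval resolution in time $n^{O(q+1)}(1+\rank X')^{O(1)}$.
\end{proposition}

\begin{proof}
Compute an injective copresentation $0\to M\to Y_0\to Y_{-1}$ of polynomial size, and put $Y_{i+1}=X'_i$ for $i\ge0$. Then $Y$ is a complex of interval-decomposable representations which vanishes above degree $s=q+1$. The convex sets are the intersections $A\cap D$ of an upset $A$ and a downset $D$. By left exactness of $\Hom$, the given complex fails to be an interval resolution exactly when
\begin{equation}\label{eq:bad}
H_{\ge0}\Hom(\I_{A\cap D},Y)\ne0
\end{equation}
for some $A$ and $D$. We show that such a pair, if there is one, can be found in a short list.

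First fix $A$. For an interval $C$, the representation $D\mapsto\Hom(\I_{A\cap D},\I_C)$ of the lattice of downsets of $P$ is free, with a generator of label $\dn U$ for each $U\in\Adm(A,C)$. By Proposition~\ref{prop:free}(1), we may assume that $P\setminus D$ has at most $s$ minimal elements. There are at most $n^s$ such downsets.

Now fix $D$, and let $Y^D_j$ be the largest subrepresentation of $Y_j$ supported on $D$. It is obtained by replacing each interval by its largest upset contained in $D$, so it is interval-decomposable. Moreover, $\Hom(\I_{A\cap D},Y)=\Hom(\I_A,Y^D)$. Choose $A$ minimal subject to \eqref{eq:bad}. By Lemma~\ref{lem:cube}, there is an indecomposable summand $\I_C$ of $Y^D$ such that the cochain complex
\[
Z=\bigoplus_{W\subseteq\Min A}\Hom(\I_{A\setminus W},\I_C)
\]
has cohomology in some degree $h\le s$. We draw two conclusions.

\smallskip
(i) \emph{If $y\in C\cap\Min A$, then $C_{>y}=\{z\in C\mid z>y\}$ is empty or disconnected.} Otherwise, for $y\notin W$, every morphism from $\I_{A\setminus(W\cup\{y\})}$ to $\I_C$ is constant on $C_{>y}$ and extends uniquely to $y$. All maps of the cube in the direction $y$ are then bijective, and $Z$ is exact.

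\smallskip
(ii) \emph{There is a connected set $U\subseteq A\cap C$ containing all but $h$ elements of $\Min A$.} The restriction of $\rho^U$ in a direction $y$ is $\rho^U$ if $y\notin U$. If $y\in U$, it is a sum of basis vectors with smaller supports. Filtering $Z$ by $|U|$ thus gives one subquotient for each connected upset $U$ of $C$ contained in $A$. It has a copy of $\kk$ at each $W$ with
\[
(A\cap\dn U)\setminus U\subseteq W\subseteq(\Min A)\setminus U.
\]
It is exact unless the two bounds coincide, in which case it lies in degree $|(\Min A)\setminus U|$. This proves (ii).

\smallskip
List $\Min A$ from left to right. Let $y=(i,j)$ and $y'=(i',j')$ be consecutive, so that $i<i'$ and $j>j'$, and suppose that both lie in $U$. We claim that $y$ and $C$ determine $y'$.

The point $(i',j)$ is the lowest point of $A$ on its diagonal, and the connected set $U$ meets this diagonal. Since $y\le(i',j)$, convexity gives $(i',j)\in C$, and then $y'+e_2\in C$. By (i), $C_{>y'}$ is disconnected. By convexity this forces $y'+e_1\in C$ and $y'+\one\notin C$. So $(i'+1,j')$ is the highest point of $C$ in its column. In particular $(i'+1,j)\notin C$, and $(i',j)$ is the last point of $C$ in its row. Thus $j$ determines $i'$, and $i'$ determines $j'$, as claimed.

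Given $C$, the set $\Min A$ is therefore specified by at most $s$ exceptional points, together with the first points and the lengths of at most $s+1$ runs. This leaves $n^{O(s)}$ upsets $A$ for each pair $(D,C)$. We test \eqref{eq:bad} for all of them by linear algebra.
\end{proof}

\subsection{The algorithm}

\begin{lemma}\label{lem:search}
Let $L'=[\lambda,\mu]\subseteq L$, and let $F'$ be a minimal free complex over $L'$ in degrees $0,\dots,p$. By asking, for $n^{O(p+1)}$ elements $\alpha$, whether $F'(\alpha)$ is exact, one can decide whether $F'=0$ and otherwise find a minimal label of $F'$.
\end{lemma}

\begin{proof}
The complex $F'$ has a label at most $\alpha$ exactly when its restriction to $[\lambda,\alpha]$ is not exact. By Proposition~\ref{prop:free}(1), this can be decided with $n^p$ questions. Start at $\mu$, and pass to a lower cover as long as one has this property. The descent ends at a minimal label.
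\end{proof}

\begin{theorem}\label{thm:algorithm}
The minimal interval resolution of $M$ can be computed from $M$ in time $n^{O(p+1)}$. For any $q\ge0$, one can decide whether $p(M)\le q$ in time $n^{O(q+1)}$.
\end{theorem}

\begin{proof}
We use the following observation. Let $F'\to N$ be a minimal projective resolution, either over a lattice or in $\mathcal A$. Let $\mathcal D$ be a downset in the poset of labels occurring in $F'$. The summands with labels in $\mathcal D$ form a subcomplex $F'_{\mathcal D}$, which agrees with $F'$ at every point of $\mathcal D$. By Lemma~\ref{lem:linear}, we can compute $F'_{\mathcal D}\to N$ from $\mathcal D$ and the restriction of $N$ to $\mathcal D$. The cone of this map is quasi-isomorphic to $F'/F'_{\mathcal D}$. So we can test whether $F'/F'_{\mathcal D}$ is exact at a given point without knowing $F'$.

Suppose first that $p$ is known. We carry out Steps 1 and 2 for each pair of ends.

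\emph{Step 1: upper paths.} For each $\lambda\in\mathcal C_p$, let $F'$ be the minimal free resolution of $\Theta M(\lambda,-)$. Start with $\mathcal D=\es$. Use Lemma~\ref{lem:search} to add a minimal label of $F'/F'_{\mathcal D}$ to $\mathcal D$, and repeat until the quotient is zero. This finds all Betti labels. By Proposition~\ref{prop:candidates}, the set $\mathcal U$ of all labels so found contains every $\mu$ with $F^\mu\ne0$.

\emph{Step 2: lower paths.} We find the labels of $F=\Theta X_\bullet$, which resolves $\Theta M$ by Theorem~\ref{thm:reduction}. Go through $\mathcal U$ in a linear extension of its order. On reaching $\mu$, let $\mathcal D$ consist of the labels of $F$ whose second entry came earlier. Then $(F/F_{\mathcal D})(-,\mu)=F^\mu$. Use Lemma~\ref{lem:search} to find a minimal label $\lambda$ of this complex, and add $(\lambda,\mu)$ to $\mathcal D$. The set $\mathcal D$ is still a downset of labels, and $(F/F_{\mathcal D})(-,\mu)$ is still minimal and free. Repeat until this complex is zero.

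\emph{Step 3: differentials.} We now know every interval occurring in $X_\bullet$, and Lemma~\ref{lem:linear} produces $X_\bullet\to M$.

All complexes involved have rank $n^{O(p+1)}$, by Theorem~\ref{thm:size} and its proof. So the three steps take time at most $n^{c(p+1)}$ for an absolute constant $c$.

In general, we run the three steps with $q=0,1,2,\dots$ in place of $p$, and abandon a run if it fails or exceeds $n^{c(q+1)}$ operations. If a run returns a minimal complex of length at most $q$, we test it by Proposition~\ref{prop:verify}. A complex that passes is the minimal interval resolution, and the run with $q=p$ passes. Both assertions follow.
\end{proof}

Since $p\le2\log_2\beta(M)$ by Theorem~\ref{thm:length}, this completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:R2}
A module over $\mathbb R^2$ with $g$ generators and relations is the left Kan extension of its restriction to a grid with at most $g^2$ points. This restriction has size at most $g^2+g^3$. The extension functor is exact and fully faithful, and it preserves interval approximations \cite{BDHS}. So it preserves minimal interval resolutions, and Theorem~\ref{thm:main} holds for such modules with $g+1$ in place of $n$.
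\end{remark}

\section{Lower bounds}\label{sec:lower}

In this section $\kk$ is a fixed finite field.

\subsection{Optimality for two parameters}

The Exponential Time Hypothesis \cite{IP} asserts that, for some $\varepsilon>0$, satisfiability of $3$-CNF formulas in $v$ variables cannot be decided in deterministic time $O(2^{\varepsilon v})$.

\begin{theorem}\label{thm:eth}
Assume the Exponential Time Hypothesis. No algorithm lists the intervals $C$ with $\beta^0_M(C)\ne0$, for every two-parameter module $M$, in time $f(p)\,n^{o(p)}$ or in time $N^{o(\log N)}$. Here $p=p(M)$, $n=n(M)$ and $N=n+\beta(M)$.
\end{theorem}

\begin{proof}
Let $\phi$ be a $3$-CNF formula with $v$ variables and $w=O(v^3)$ clauses. Divide the variables into $q\ge2$ blocks of size at most $\lceil v/q\rceil$. Let $R=\kk[x_1,\dots,x_t]$ have one indeterminate for each truth assignment of each block, so that $t\le q2^{\lceil v/q\rceil}$. Let $u_i$ be the product of the indeterminates belonging to block $i$. For a clause $c$, let $g_c$ be the product of the indeterminates whose assignment makes a literal of $c$ true.

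The sequence $u_1,\dots,u_q$ is regular. The associated primes of $\bar R=R/(u_1,\dots,u_q)$ are generated by one indeterminate from each block, so they correspond to the assignments of all $v$ variables. Such a prime contains $g_c$ exactly when the assignment satisfies $c$. Hence $(g_c)\colon\bar R\to\bar R^w$ is injective exactly when $\phi$ is unsatisfiable.

Let $F$ be the tensor product of the Koszul complex on the $u_i$ with the complex $(g_c)\colon R\to R^w$ in degrees $1$ and $0$. It has length $q+1$ and rank $2^q(w+1)$. We have $H_i(F)=0$ for $i\ge2$, and $H_1(F)=0$ exactly when $\phi$ is unsatisfiable. Give the source of $(g_c)$ the degree $(1,\dots,1)$. Then all generators of $F$ have degrees in $\{0,1,2\}^t$, so the vanishing of its homology can be tested in these degrees.

For $\alpha\in\{0,1,2\}^t$, consider the nonempty upset
\[
A(\alpha)=\{(i,j)\in[2t+1]\times[t]\mid i\ge2(t-j)+1+\alpha_j\}.
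\]
We have $A(\alpha)\subseteq A(\alpha')$ exactly when $\alpha\ge\alpha'$, and $A(\alpha)\cap A(\alpha')=A(\alpha\vee\alpha')$. In $F$, replace $R(-\alpha)$ by $\I_{A(\alpha)}$ and monomials by inclusions. This gives a complex $Y$. Put $M=\ker(Y_1\to Y_0)$.

For an interval $S$, every member of $\Adm(S,A(\alpha))$ contains the maximum of the grid and so equals $S$. Thus $\Hom(\I_S,\I_{A(\alpha)})$ is $\kk$ if $S$ is an upset contained in $A(\alpha)$, and is zero otherwise. It follows that $\Hom(\I_S,Y)$ is either zero or the component of $F$ in the largest degree $\alpha$ with $S\subseteq A(\alpha)$. Every $\alpha\in\{0,1,2\}^t$ occurs in this way.

Therefore $\phi$ is unsatisfiable exactly when $\Hom(\I_S,Y_2)\to\Hom(\I_S,M)$ is onto for every $S$. It suffices to check this for those $S$ with $\beta^0_M(S)\ne0$, because then the map $X_0\to M$ of the minimal resolution factors through $Y_2$. Moreover, if $\phi$ is unsatisfiable, then $Y_{\ge2}$ is an interval resolution of $M$, so
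\[
p(M)<q\qquad\text{and}\qquad\beta(M)\le2^q(w+1).
\]

Run the supposed algorithm for the time it is allowed under these two bounds. If it does not stop, then $\phi$ is satisfiable. If it stops, then its output lets us decide $\phi$ by the test above. The size of $M$ and the time to construct it are $(2^{q+v/q}v)^{O(1)}$. For the first running time, take $q$ to be a large constant; this decides $\phi$ in time $O(2^{\varepsilon v})$ for any prescribed $\varepsilon>0$. For the second, take $q=\lceil\sqrt v\rceil$. Then $N=2^{O(\sqrt v)}$ for unsatisfiable formulas, and we decide $\phi$ in time $2^{o(v)}$.
\end{proof}

\subsection{Three parameters}

\begin{theorem}\label{thm:three}
Fix $q\ge1$. For representations $M$ of grids $[m]^3$, deciding whether $p(M)\le q$ is coNP-complete. Unless $\mathrm P=\mathrm{NP}$, their minimal interval resolutions cannot be computed in time polynomial in $n(M)+\beta(M)$.
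\end{theorem}

\begin{proof}
We have $p(M)>q$ exactly when $\beta^{q+1}_M(C)\ne0$ for some $C$. Given $C$, this can be checked in polynomial time by Theorem~\ref{thm:koszul}. So the problem is in coNP.

\emph{The graph.} The Hamiltonian cycle problem is NP-complete for finite induced subgraphs of the regular hexagonal tiling \cite{Arkin}. We may assume that all degrees are at least two, and that the tiling has horizontal edges. A highest vertex has degree two, so its horizontal edge belongs to the graph and to every Hamiltonian cycle. Delete this edge, and attach to each of its endpoints the upper neighbor in the tiling.

We obtain a subgraph $H$ of the tiling with leaves $s,s'$, and we must decide whether it has a Hamiltonian path from $s$ to $s'$. We may assume that $H$ is connected. Such a path omits exactly $h=|E(H)|-|V(H)|+1$ edges. We may also assume that $h\ge q+2$, since otherwise we can try all sets of $h$ edges.

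\emph{The module.} Draw the tiling in the plane $x_1+x_2+x_3=0$, with vertices in $\mathbb Z^3$ and edge vectors $\pm2(e_i-e_j)$. Let $\Sigma\subseteq\mathbb Z^3$ consist of the vertices of $H$, the midpoints of its edges, and the meet $w\wedge w'$ of the endpoints of each half-edge. Exactly three lattice points of the plane lie above $w\wedge w'$. They are $w$, $w'$, and the apex of an equilateral triangle on the half-edge, which is interior to a hexagon.

So the Hasse diagram of $\Sigma$ is obtained from $H$ by replacing each edge $zz'$ with a zigzag $z>y<w>y'<z'$. The set $\Sigma$ lies in two consecutive levels of $\mathbb Z^3$. It is therefore convex, in a grid of side $O(|V(H)|)$. By Lemma~\ref{lem:convex}, we may work over $\Sigma$. Define $M$ by the exact sequence
\begin{equation}\label{eq:three}
0\to\I_\Sigma\to Y=\bigoplus_{z\in V(H)}\I_{\Sigma\setminus\{z\}}\to M\to0,
\end{equation}
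in which the components of the first map are the quotient maps. For $S\subseteq\Sigma$, put
\[
\DD(S)=\operatorname{coker}\bigl(\Hom(\I_S,Y)\to\Hom(\I_S,M)\bigr)\cong\ker\bigl(\Ext^1(\I_S,\I_\Sigma)\to\Ext^1(\I_S,Y)\bigr).
\]

Let $\widehat S$ be the graph on $S\cup\{*\}$ with one edge for each relation $y<w$ of $\Sigma$ with $y\in S$. This edge joins $y$ to $w$ if $w\in S$, and joins $y$ to $*$ otherwise. The poset $\Sigma$ is a quiver without relations, and the standard two-term complex for its Ext groups gives $\Ext^1(\I_S,\I_\Sigma)=H^1(\widehat S;\kk)$. Replacing $\Sigma$ by $\Sigma\setminus\{z\}$ in the second argument deletes the edges of the form $y<z$. Call a simple cycle of $\widehat S$ \emph{full} if it contains such an edge for every $z\in V(H)$. Then $\DD(S)$ consists of the classes that vanish on all simple cycles which are not full.

\emph{No Hamiltonian path.} Since $s$ and $s'$ are leaves, a full cycle must pass through $*$ by the two edges at $s$ and $s'$. It then traces a Hamiltonian path from $s$ to $s'$. If there is no such path, then $\DD=0$, and \eqref{eq:three} is an interval resolution. In this case $p(M)\le1$ and $\beta(M)\le3|V(H)|+1$.

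\emph{A Hamiltonian path.} Suppose that there is such a path. Let $C$ be the set of points of $\Sigma$ along it, other than $s$ and $s'$. Then $\cocov C$ consists of $h$ pairs $\{y,y'\}$, one for each omitted edge. We compute $\DD(S)$ for $S=C(\sigma,\tau)$.

If $\sigma\ne\es$, follow the path from $s$ to its first point in $\sigma$. If $\sigma=\es$ and $\tau$ contains a pair, shorten the path along the corresponding omitted edge. In both cases we get a cycle of $\widehat S$ that contains the edge at $s$ and is not full. Together with the cycles avoiding that edge, it spans $H_1(\widehat S;\kk)$. So $\DD(S)=0$. In the remaining cases, $\widehat S$ is a full cycle with pendant paths. Then $\DD(S)=\kk$, and the maps between these spaces preserve evaluation on the cycle.

Hence the cokernel of $\KK(C;Y)\to\KK(C;M)$ is the augmented chain complex of the join of $h$ two-point sets, with a face $\tau$ in degree $|\tau|$. This join is a sphere, so the cokernel has homology $\kk$ in degree $h$. By Theorem~\ref{thm:koszul}, $\KK(C;\I_\Sigma)$ and $\KK(C;Y)$ have homology only in degree zero. The image of $\KK(C;Y)$ in $\KK(C;M)$ is their quotient, so it has homology only in degrees at most one. Since $h\ge3$, we conclude that $\beta^h_M(C)=1$. Thus $p(M)\ge h>q$.

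This proves coNP-hardness. An algorithm polynomial in $n(M)+\beta(M)$ would stop within a known polynomial time whenever there is no Hamiltonian path. Running it for that long, and reading off $p(M)$ if it stops, would decide the existence of the path.
\end{proof}

\appendix

\section{A rank bound for free complexes}\label{app}

We prove Proposition~\ref{prop:free}(3) by cutting down to $p+1$ variables with generic linear forms. After extending scalars, we may assume that $\kk$ is infinite. Put $R=\kk[x_1,\dots,x_t]$, graded by total degree, and write $K(-)$ for the Koszul complex on a sequence of linear forms.

For $\sigma\subseteq[t]$, put $R_\sigma=R/(x_j\mid j\notin\sigma)$, and let $F_\sigma$ be the component of $\widetilde F$ in the squarefree degree $\sigma$. By hypothesis, $\dim H_*(F_\sigma)\le r$. Filter $\widetilde F$ by the size of the support of the multidegree. Since the generators have squarefree degrees, the associated graded complex is
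\begin{equation}\label{eq:filtration}
\bigoplus_{\sigma\subseteq[t]}F_\sigma\otimes_\kk R_\sigma(-|\sigma|).
\end{equation}
By minimality, $\rank F=\dim H_*(\widetilde F\otimes K(x))$. So \eqref{eq:filtration} gives $\rank F\le\sum_\sigma2^{t-|\sigma|}r=3^tr$. This suffices if $t\le p$.

Suppose that $t>p$. Choose a basis $\theta_1,\dots,\theta_{t-p-1},y_0,\dots,y_p$ of the linear forms such that the images of the $\theta_i$ have maximal rank in every $R_\sigma$. Then $\bar F=\widetilde F/\theta\widetilde F$ is a minimal free complex over $\bar R=\kk[y_0,\dots,y_p]$. Let
\[
\check C=\Bigl(\bigoplus_iR_{y_i}\to\bigoplus_{i<j}R_{y_iy_j}\to\cdots\Bigr)
\]
be the \v Cech complex, in homological degrees $0,\dots,-p$. The augmented \v Cech complex of $\bar R$, with $\bar R$ in degree zero, has homology only in degree $-p-1$. Since $\bar F$ is free and lies in degrees $0,\dots,p$, their tensor product has homology only in negative degrees. Hence
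\begin{equation}\label{eq:inject}
H_*(\bar F)\hookrightarrow H_*(\check C\otimes\bar F)\cong H_*(\check C\otimes K(\theta)\otimes\widetilde F).
\end{equation}

We estimate the right side in an internal degree $d$ with $0\le d\le t$, using \eqref{eq:filtration}. If $|\sigma|<t-p$, then $K(\theta)\otimes R_\sigma$ has homology of finite length, so it becomes exact after tensoring with $\check C$. If $|\sigma|=t-p+s$ with $0\le s\le p$, then $K(\theta)\otimes R_\sigma$ resolves a polynomial ring in $s+1$ variables, whose linear forms are spanned by the $y_i$. Such a set $\sigma$ contributes at most
\[
r\cdot\dim H^*\bigl(\mathbb P^s,\mathcal O(d-|\sigma|)\bigr)\le r\binom{t+s}{s}\le r(t+1)^p.
\]
There are at most $(t+1)^p$ such sets. By \eqref{eq:inject}, we get $\dim H_*(\bar F)_d\le r(t+1)^{2p}$.

Finally, $H_*(\bar F\otimes K(y))$ has dimension $\rank F$ and lies in internal degrees at most $t$. Filtering by the Koszul degree gives
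\[
\rank F\le2^{p+1}\sum_{d=0}^t\dim H_*(\bar F)_d\le2^{p+1}(t+1)^{2p+1}r\le(2t+2)^{2p+1}r.\qed
\]

\end{document}
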